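\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{{\bf P}}
\def\NN{{\bf N}}
\def\QQ{{\bf Q}}
\def\ii{{\bf i}}
\def\mm{{\bf m}}
\def\pp{{\bf p}}
\def\ol#1{\overline{#1}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Cohen-Macaulay initial ideals of the rational normal curve]
{A triangular matrix and the Cohen-Macaulay initial ideals of the rational normal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, De Negri and Rossi determined the weights $a$ for which the initial ideal $\ini_a(P)$ of the rational normal curve in $\PP^d$ is Cohen-Macaulay. We give a short proof of their theorem. The Cohen-Macaulay property amounts to the invertibility of one matrix of size $2d+1$. This matrix is triangular, and its diagonal records which of their inequalities hold. The list of the $2^{d-1}$ Cohen-Macaulay monomial initial ideals follows, and so does the classification of the homogeneous contracted ideals of $K[x,y]$ with Cohen-Macaulay associated graded ring.
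\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of two results of Conca, De Negri and Rossi \cite{CDR}:
\begin{itemize}
\item[(1)] if $P$ is the ideal of the rational normal curve in $\PP^d$, then $\ini_a(P)$ is Cohen-Macaulay exactly when the weight $a$ lies in one of $2^{d-1}$ explicit closed cones, one for each Cohen-Macaulay monomial initial ideal of $P$;
\item[(2)] the same cones decide whether a homogeneous contracted ideal of $K[x,y]$ has a Cohen-Macaulay associated graded ring.
\end{itemize}

The main theorem is (1), which is \cite[Thms.~4.11, 4.13]{CDR}. Its original proof has two stages. In the first, all two-dimensional Cohen-Macaulay monomial ideals of minimal multiplicity are classified by trees with additional data, and a case analysis selects the initial ideals of $P$ among them. In the second, an arbitrary weight is encoded by a lex-segment ideal $L\subset K[x,y]$. The depth of $\ini_a(P)$ is compared with that of the Rees algebra and of the associated graded ring of $L$, and the inequalities are extracted from a criterion of Huckaba and Marley \cite{HM}, a length formula, and the computation of the multiplicity of $L$ as an area. Work of Ho\c{s}ten and Thomas \cite{HT} and of O'Shea and Thomas \cite{OT} offers another approach to the monomial case, see Remark \ref{earlier}. We know of no other proof for arbitrary weights.

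We replace both stages by one observation in degree $2$. Take the vertices of the lower convex hull of the points $(s,a_s)$, and add up the corresponding variables in even and in odd position. The two sums are parameters modulo $\ini_a(P)$, and $\ini_a(P)$ is Cohen-Macaulay if and only if their multiples span the degree $2$ component of the quotient. This is a condition on a square matrix. Convexity shows that the matrix is triangular, and its diagonal entries are all nonzero precisely when $a$ satisfies the inequalities of \cite{CDR}, see Proposition \ref{triangular}. Monomial and non-monomial initial ideals are treated together, over any field, and the only outside ingredients are textbook facts on initial ideals and graded Cohen-Macaulay rings.

Section \ref{prelim} fixes the notation. In Section \ref{main} we prove (1), see Theorems \ref{monomial} and \ref{region}. In Section \ref{contracted} we deduce (2), together with its analogue for all $(x,y)$-primary monomial ideals. Zariski's factorization theorem and the criterion of Huckaba and Marley are needed only there. No result of \cite{CDR} is used in the proofs.

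\section{Notation and preliminaries}\label{prelim}

Let $K$ be a field, $d\geq 1$ and $S=K[t_0,\dots,t_d]$. The ideal $P$ is the kernel of the map $S\to K[x,y]$, $t_s\mapsto x^{d-s}y^s$. Thus $\dim_K (S/P)_n=nd+1$, and $S/P$ has Hilbert series
\begin{equation}\label{hilb}
\frac{1+(d-1)z}{(1-z)^2}.
\end{equation}
We give the monomial $t_{s_1}\cdots t_{s_n}$ the bidegree $(n,s_1+\dots+s_n)$. The difference of two monomials of the same bidegree belongs to $P$.

A vector $a=(a_0,\dots,a_d)\in\QQ^{d+1}$ assigns to that monomial the weight $\wt_a=a_{s_1}+\dots+a_{s_n}$. We write $\ini_a(f)$ for the sum of the terms of $f$ of largest weight, and $\ini_a(I)$ for the ideal generated by the $\ini_a(f)$ with $0\neq f\in I$. Adding multiples of $(1,\dots,1)$ and $(0,1,\dots,d)$ to $a$ leaves $\ini_a(P)$ unchanged, so it makes no difference whether negative weights are allowed. An ideal is called Cohen-Macaulay if its quotient ring is.

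For a homogeneous ideal $I$ and a term order $\tau$ we use three standard facts, see \cite[Chap.~15]{E} and \cite[Chap.~1]{St}. The ideals $I$, $\ini_a(I)$ and $\ini_\tau(I)$ have the same Hilbert function. If $\ini_\tau(I)$ is Cohen-Macaulay, so is $I$. Finally, $\ini_\tau(I)=\ini_a(I)$ for some $a\in\NN^{d+1}$.

Call a monomial \emph{light} (for $a$) if it has the least weight among the monomials of its bidegree.

\begin{lemma}\label{basis}
Let $A=S/\ini_a(P)$. A monomial that is not light is zero in $A$. The light monomials of bidegree $(n,j)$ all have the same class $e_{n,j}$ in $A$, and $e_{n,0},\dots,e_{n,nd}$ is a basis of $A_n$.
\end{lemma}

\begin{proof}
Let $m\neq m'$ be monomials of the same bidegree, with $m$ light. Then $\ini_a(m'-m)$ is $m'-m$ if $m'$ is light, and $m'$ otherwise. Hence the $nd+1$ classes $e_{n,j}$ are well defined and span $A_n$, which has dimension $nd+1$.
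\end{proof}

\begin{lemma}\label{degreetwo}
Let $A=S/I$ have Hilbert series \eqref{hilb}, and let $\theta_0,\theta_1$ be linear forms that are a system of parameters of $A$. Then $A$ is Cohen-Macaulay if and only if $A_2=\theta_0A_1+\theta_1A_1$. In that case $I$ is generated by quadrics.
\end{lemma}

\begin{proof}
The ring $A$ is a finite module over the polynomial ring $B=K[\theta_0,\theta_1]$, and it is Cohen-Macaulay if and only if it is $B$-free. Set $\ol A=A/(\theta_0,\theta_1)$. If $A$ is free, then $\ol A$ has Hilbert series $1+(d-1)z$, so $\ol A_2=0$. If $\ol A_2=0$, then $A$ is a quotient of $B\oplus B(-1)^{d-1}$, and comparing Hilbert series shows that $A$ is free.

In this case $\theta_0,\theta_1$ is an $A$-regular sequence, so $I/(\theta_0,\theta_1)I$ is the kernel of $S/(\theta_0,\theta_1)\to\ol A$. That kernel is the square of the homogeneous maximal ideal, and Nakayama's lemma gives the last assertion.
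\end{proof}

We now describe the cones of \cite[Def.~4.12]{CDR}. Throughout, $\ii$ denotes one of the $2^{d-1}$ integer sequences $0=i_0<i_1<\dots<i_k=d$. We call its terms \emph{vertices}, and we put $i_{-1}=-1$ and $i_{k+1}=d$. The intervals $(i_{v-1}+i_v,\ i_v+i_{v+1}]$ with $0\leq v\leq k$ partition $(-1,2d]$. Therefore each $j\in\{0,\dots,2d\}$ has a unique expression
\begin{equation}\label{split}
j=i_v+s\qquad\text{with}\quad 0\leq v\leq k,\quad i_{v-1}<s\leq i_{v+1}.
\end{equation}
We write $v=v(j)$, $s=s(j)$ and $m_j=t_{i_v}t_s$. Equivalently, among the monomials $t_pt_q$ with $p+q=j$ and no vertex strictly between $p$ and $q$, the monomial $m_j$ is the one with $|q-p|$ largest.

\begin{definition}\label{cones}
Let $I_\ii$ be the ideal generated by the quadratic monomials other than $m_0,\dots,m_{2d}$. Let $\ol{C(\ii)}$ be the set of the $a\in\QQ^{d+1}$ for which all the $m_j$ are light. Explicitly, $\ol{C(\ii)}$ is the closed cone defined by
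$$\begin{array}{ll}
a_p+a_q\geq a_{i_v}+a_{p+q-i_v} & \text{ if } 2i_v\leq p+q\leq i_v+i_{v+1},\\
a_p+a_q\geq a_{i_{v+1}}+a_{p+q-i_{v+1}} & \text{ if } i_v+i_{v+1}\leq p+q\leq 2i_{v+1},
\end{array}$$
for $0\leq p,q\leq d$ and $0\leq v<k$.
\end{definition}

\section{The Cohen-Macaulay initial ideals of $P$}\label{main}

The argument has three steps:
\begin{itemize}
\item[(1)] read off from $a$ a sequence $\ii(a)$ and a system of parameters of $S/\ini_a(P)$;
\item[(2)] show that $\ini_a(P)$ is Cohen-Macaulay if and only if $a\in\ol{C(\ii(a))}$;
\item[(3)] apply (2) to one suitable weight for each sequence $\ii$.
\end{itemize}

Fix $a\in\QQ^{d+1}$ and set $A=S/\ini_a(P)$. Let $\varphi$ be the largest convex function on $[0,d]$ with $\varphi(s)\leq a_s$ for $s=0,\dots,d$. It is piecewise linear. Let $\ii(a)=(i_0,\dots,i_k)$ consist of $0$, $d$ and the points at which its slope changes. The numbers
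$$\delta_s=a_s-\varphi(s)$$
are non-negative, and they vanish at the vertices. By convexity,
\begin{equation}\label{convex}
a_p+a_q\ \geq\ 2\varphi\Big(\frac{p+q}{2}\Big)+\delta_p+\delta_q,
\end{equation}
with equality if and only if no vertex lies strictly between $p$ and $q$. For $0\leq v\leq k$ put
$$\theta_v=\sum_{u\equiv v \bmod 2}t_{i_u}.$$
Each $\theta_v$ equals $\theta_0$ or $\theta_1$.

\begin{lemma}\label{sop}
The forms $\theta_0,\theta_1$ are a system of parameters of $A$.
\end{lemma}

\begin{proof}
Since $\dim A=2$, it suffices to show that a prime $\pp$ containing $\ini_a(P)$, $\theta_0$ and $\theta_1$ contains all the variables. For $p<q<r$ we have
$$t_p^{r-q}t_r^{q-p}-t_q^{r-p}\in P.$$
First take $(p,q,r)=(i_u,i_{u+1},i_v)$ with $v\geq u+2$. The first monomial has strictly larger weight, because the slope of $\varphi$ increases at $q$. So $\pp$ contains the product of the variables of any two non-consecutive vertices. Hence $t_{i_v}^2\equiv t_{i_v}\theta_v\equiv 0$ modulo $\pp$, and $t_{i_v}\in\pp$ for every $v$.

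Next let $q$ be a non-vertex, and let $p<q<r$ with $p,r$ consecutive vertices. As $\delta_q\geq 0$, the initial form of the binomial is either $-t_q^{r-p}$ or the whole binomial. In both cases $t_q\in\pp$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{triangular}
The ring $A$ is Cohen-Macaulay if and only if $a\in\ol{C(\ii(a))}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{degreetwo} and \ref{sop} we must decide when $W=\theta_0A_1+\theta_1A_1$ is all of $A_2$. Since $\theta_0,t_1,\dots,t_d$ is a basis of $A_1$ and $\theta_1\theta_0\in\theta_0A_1$, the space $W$ is spanned by the $\theta_0t_s$ with $0\leq s\leq d$ and the $\theta_1t_s$ with $1\leq s\leq d$. The intervals $(i_{v-1},i_{v+1}]$ with $v$ even partition $(-1,d]$, and those with $v$ odd partition $(0,d]$. So, by \eqref{split}, these spanning elements are exactly
$$f_j=\theta_{v(j)}\,t_{s(j)},\qquad j=0,\dots,2d.$$
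Let $M$ be the square matrix that expresses them in the basis $e_j=e_{2,j}$ of $A_2$. Order the indices by declaring
$$j\prec l\quad\text{if}\quad \delta_{s(j)}<\delta_{s(l)},\quad\text{or}\quad \delta_{s(j)}=\delta_{s(l)}\ \text{ and }\ j<l.$$
We claim that $M$ is triangular for this order.

Fix $j$, and write $v=v(j)$ and $s=s(j)$. Then $f_j$ is the sum of $m_j$ and of the monomials $t_{i_u}t_s$ with $u\neq v$ and $u\equiv v \bmod 2$. Suppose that one of the latter is nonzero in $A$. By Lemma \ref{basis} it is light and equals $e_l$, where $l=i_u+s$. Applying \eqref{convex} to it and to $m_l$, we get
$$2\varphi(l/2)+\delta_{s}\ \leq\ a_{i_u}+a_s\ \leq\ \wt_a(m_l)\ =\ 2\varphi(l/2)+\delta_{s(l)}.$$
So $\delta_{s(j)}\leq\delta_{s(l)}$. If equality holds, then no vertex lies strictly between $i_u$ and $s$. This rules out $u\leq v-2$, which would give $i_u<i_{v-1}<s$. Hence $u>v$ and $l>j$. In either case $j\prec l$, and the claim is proved.

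The $j$-th diagonal entry of $M$ comes from $m_j$. It is $1$ if $m_j$ is light and $0$ otherwise. Thus $W=A_2$ if and only if all the $m_j$ are light.
\end{proof}

\begin{lemma}\label{generic}
Let $\ii$ be any sequence $0=i_0<\dots<i_k=d$. Then $I_\ii$ is Cohen-Macaulay, and there is a term order $\tau$ such that $\ini_\tau(\ini_a(P))=I_\ii$ for every $a\in\ol{C(\ii)}$. In particular, taking $a=0$, we have $\ini_\tau(P)=I_\ii$.
\end{lemma}

\begin{proof}
The function $\psi(x)=\sum_{v=0}^k|x-i_v|$ is convex, and its slope changes exactly at the vertices. For a large integer $N$ put
$$w_s=N\psi(s)-s^2,\qquad s=0,\dots,d.$$
The broken line through the points $(i_v,w_{i_v})$ has strictly increasing slopes because $N$ is large. The other points $(s,w_s)$ lie above it because $-x^2$ is concave. So $\ii(w)=\ii$.

Again because $N$ is large, to minimize $w_p+w_q$ subject to $p+q=j$ one must first minimize $\psi(p)+\psi(q)$ and then maximize $p^2+q^2$. The first condition says that no vertex lies strictly between $p$ and $q$, and the second that $|q-p|$ is then as large as possible. Thus $m_j$ is the only monomial of bidegree $(2,j)$ that is light for $w$. By Proposition \ref{triangular} the ideal $\ini_w(P)$ is Cohen-Macaulay. By Lemma \ref{degreetwo} it is generated by quadrics, and by Lemma \ref{basis} it is therefore $I_\ii$.

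Let $\tau$ be a term order that compares degrees first and $w$-weights next. Let $a\in\ol{C(\ii)}$ and $t_pt_q\neq m_{p+q}$. Then $\ini_a(t_pt_q-m_{p+q})$ is $t_pt_q$ or $t_pt_q-m_{p+q}$, and in both cases its leading term for $\tau$ is $t_pt_q$. So $I_\ii\subseteq\ini_\tau(\ini_a(P))$. The two ideals are equal, since both have the Hilbert function of $P$.
\end{proof}

The two theorems of \cite{CDR} now follow at once.

\begin{theorem}\label{monomial}
The Cohen-Macaulay monomial initial ideals of $P$ are the $2^{d-1}$ ideals $I_\ii$, and these have distinct radicals. The reduced Gr\"obner basis with initial ideal $I_\ii$ consists of the binomials $t_pt_q-m_{p+q}$ with $t_pt_q\neq m_{p+q}$.
\end{theorem}

\begin{proof}
By Lemma \ref{generic} each $I_\ii$ is a Cohen-Macaulay initial ideal of $P$, and the listed binomials are then its reduced Gr\"obner basis. A variable $t_s$ lies in $\sqrt{I_\ii}$ if and only if $s$ is not a vertex, so the radicals are distinct.

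Conversely, let $I=\ini_a(P)$ be monomial and Cohen-Macaulay. Proposition \ref{triangular} gives $a\in\ol{C(\ii)}$ for $\ii=\ii(a)$, and Lemma \ref{generic} gives $I=\ini_\tau(I)=I_\ii$.
\end{proof}

\begin{theorem}\label{region}
For $a\in\QQ^{d+1}$ the following are equivalent:
\begin{itemize}
\item[(1)] $\ini_a(P)$ is Cohen-Macaulay;
\item[(2)] $a\in\ol{C(\ii)}$ for one of the $2^{d-1}$ sequences $\ii$;
\item[(3)] $\ini_a(P)$ has a Cohen-Macaulay monomial initial ideal.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{triangular} shows that (1) implies (2), and Lemma \ref{generic} that (2) implies (3). That (3) implies (1) holds for every homogeneous ideal.
\end{proof}

\begin{example}
Let $d=3$ and $a=(0,b,0,c)$ with $b,c>0$. Then $\ii(a)=(0,2,3)$, $\theta_0=t_0+t_3$ and $\theta_1=t_2$. The indices are ordered as $0,2,4,5,6,1,3$, and
$$f_0=e_0+\varepsilon e_3,\quad f_2=e_2+e_5,\quad f_4=e_4,\quad f_5=e_5,$$
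$$f_6=e_6+\varepsilon e_3,\quad f_1=e_1,\quad f_3=\eta e_3.$$
Here $\varepsilon=1$ if $c\leq b$, $\eta=1$ if $b\leq c$, and each is $0$ otherwise. So $\ini_a(P)$ is Cohen-Macaulay exactly when $b\leq c$. It is $(t_1^2,t_1t_3,t_0t_3)$ for $b<c$, and it is $(t_1^2,t_1t_3,t_0t_3-t_1t_2)$ for $b=c$.
\end{example}

\begin{remark}
The remaining assertions of \cite[Thm.~4.11]{CDR} can be read from the weight $w$ of Lemma \ref{generic}. After adding multiples of $(1,\dots,1)$ and $(0,1,\dots,d)$, it becomes an integer vector with $0=w_0<\dots<w_d$. Moreover, let $t_pt_q$ with $p\leq q$ be a generator of $I_\ii$. If a vertex lies strictly between $p$ and $q$, then $t_pt_q=\ini_w(t_pt_q-t_{p+1}t_{q-1})$. Otherwise $i_v<p\leq q<i_{v+1}$ for some $v$, and $t_pt_q=\ini_w(t_pt_q-t_{p-1}t_{q+1})$. So $I_\ii$ is generated by initial terms of the $2$-minors of the matrix with rows $(t_0,\dots,t_{d-1})$ and $(t_1,\dots,t_d)$.
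\end{remark}

\begin{remark}\label{earlier}
Several ingredients above have earlier sources.
\begin{itemize}
\item[(1)] The sequence $\ii(a)$ is the one used in the proof of \cite[Thm.~4.13]{CDR}, and the degeneration that ends the proof of Lemma \ref{generic} is taken from there. The increments of $w$ are ordered like those of the weight in \cite[Rem.~4.10]{CDR}.
\item[(2)] Sums over alternate vertices of a Newton polygon are known to generate a minimal reduction of a monomial ideal in two variables. This is due to Crispin Qui\~nonez \cite{Q}, see also \cite{CL}. Lemma \ref{sop} is a form of that fact.
\item[(3)] The matrix $M$ is a degenerate Sylvester matrix. Using a convex lifting to isolate the diagonal term of such a matrix is a familiar device in the theory of resultants, see \cite{St2}. What is new here, to our knowledge, is that $M$ is triangular for every $a$ and that this yields the whole classification.
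\item[(4)] For a $\Delta$-normal configuration, Ho\c{s}ten and Thomas \cite{HT} construct a monomial initial ideal supported on $\Delta$ and without embedded primes. O'Shea and Thomas \cite{OT} prove by means of Stanley filtrations that it is Cohen-Macaulay. The relation with Theorem \ref{monomial} is discussed in \cite[Rem.~4.20]{CDR}.
\end{itemize}
\end{remark}

\section{Associated graded rings of contracted ideals}\label{contracted}

In this section $K$ is algebraically closed, $R=K[x,y]$, $\mm=(x,y)$, and $\lambda$ denotes length. Put $CM_d=\bigcup_\ii\ol{C(\ii)}$. Every $\mm$-primary monomial ideal has the form
$$(x^{d-s}y^{a_s}: s=0,\dots,d)$$
for an integer sequence $0=a_0\leq\dots\leq a_d$. It is a lex-segment ideal of initial degree $d$ when $a$ is strictly increasing. If $\mu(n,j)$ is the weight of a light monomial of bidegree $(n,j)$, then the $n$-th power of the ideal is generated by the monomials $x^{nd-j}y^{\mu(n,j)}$. Lowering one index in a light monomial shows that $\mu(n,j)$ increases with $j$, strictly so in the lex-segment case.

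An $\mm$-primary homogeneous ideal $I$ is contracted if $I=IR[\mm/\ell]\cap R$ for some linear form $\ell$. We quote two classical results.

\begin{theorem}\label{quoted}
\leavevmode
\begin{itemize}
\item[(1)] {\rm (Zariski \cite[App.~5]{ZS}; see \cite[Sect.~3]{CDJR} for the graded form.)} The homogeneous contracted ideals are the products $L_1\cdots L_r$ of lex-segment ideals
$$L_h=(\ell_h^{\,d_h-s}\,\ell_0^{\,a^{(h)}_s}: s=0,\dots,d_h),$$
where $\ell_0,\dots,\ell_r$ are pairwise independent linear forms and the $a^{(h)}$ are strictly increasing integer sequences starting with $0$.
\item[(2)] {\rm (Huckaba and Marley \cite[Thm.~A, Prop.~2.6]{HM}.)} Let $I$ be $\mm$-primary and let $J$ be a minimal reduction of $IR_\mm$. Then $\gr_I(R)$ is Cohen-Macaulay if and only if $I^2R_\mm=JIR_\mm$.
\end{itemize}
\end{theorem}

The next statement is contained in \cite[Prop.~3.9]{CDR}. The passage through the reduction number is as in \cite{J}.

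\begin{proposition}\label{lex}
Let $L$ be the lex-segment ideal with sequence $a$. Then $\gr_L(R)$ is Cohen-Macaulay if and only if $a\in CM_d$.
\end{proposition}

\begin{proof}
The monomials $x^{nd-j}y^{\mu(n,j)}$ generate $L^n$ minimally. So, by Lemma \ref{basis}, sending $t_s$ to the class of $x^{d-s}y^{a_s}$ identifies $A=S/\ini_a(P)$ with the fiber cone $\bigoplus_n L^n/\mm L^n$. The parameters $\theta_0,\theta_1$ therefore lift to generators of a minimal reduction $J$ of $LR_\mm$. By Nakayama's lemma, $L^2R_\mm=JLR_\mm$ if and only if $A_2=\theta_0A_1+\theta_1A_1$. Now apply Theorem \ref{quoted}(2), Lemma \ref{degreetwo} and Theorem \ref{region}.
\end{proof}

The reduction from contracted ideals to lex-segment ideals is \cite[Cor.~3.14]{CDJR}. Since that paper assumes characteristic $0$, we include a proof of the part we need, based on the colength formula of \cite[Sect.~3]{CDJR}.

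With $I$ and $J$ as in Theorem \ref{quoted}(2), put $V(I)=\lambda(I^2R_\mm/JIR_\mm)\geq 0$, so that $\gr_I(R)$ is Cohen-Macaulay if and only if $V(I)=0$. The length of $R_\mm/J$ is the multiplicity of $I$, and $J/JI\cong(R/I)^2$. Hence
\begin{equation}\label{V}
V(I)=\lim_{n\to\infty}\frac{2c_n}{n^2}+2c_1-c_2,\qquad\text{where } c_n=\lambda(R/I^n).
\end{equation}
The right hand side is linear in the sequence $(c_n)$, and it vanishes on $c_n=\binom{nd+1}{2}$ for every $d$.

\begin{lemma}\label{additive}
For a product as in Theorem \ref{quoted}(1) one has $V(L_1\cdots L_r)=\sum_h V(L_h)$.
\end{lemma}

\begin{proof}
Say that a homogeneous ideal $I$ of initial degree $d$ has type $(g_0,g_1,\dots)$ if, for all $p\geq 0$, the form $g_{p+1}$ divides $g_p$ and $I_{d+p}$ consists of all the multiples of $g_p$ of degree $d+p$. Then $\lambda(R/I)=\binom{d+1}{2}+\sum_p\deg g_p$. Each power of $L_h$ has a type made of powers of $\ell_h$.

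Let $I,I'$ have initial degrees $d,d'$ and types $(g_p),(g'_p)$, with $g_0$ and $g_0'$ coprime. We claim that $II'$ has type $(g_pg'_p)$. Its component of degree $d+d'+p$ consists of multiples of $g_pg'_p$, and it contains all the multiples of $g_0g'_p$ and of $g_pg'_0$ of that degree. The coprime forms $u=g_0/g_p$ and $u'=g'_0/g'_p$ generate an ideal that contains every form of degree at least $\deg uu'$. Since $d+d'+p-\deg g_pg'_p\geq\deg uu'$, the claim follows.

Applying the claim repeatedly to $L_1^n,\dots,L_r^n$, with $I=L_1\cdots L_r$ and $d=\sum_h d_h$, we obtain
$$\lambda(R/I^n)-\binom{nd+1}{2}=\sum_h\left[\lambda(R/L_h^n)-\binom{nd_h+1}{2}\right].$$
Now use \eqref{V}.
\end{proof}

We can now recover \cite[Thms.~5.1, 5.2]{CDR}.

\begin{theorem}\label{final}
\leavevmode
\begin{itemize}
\item[(1)] Let $I=L_1\cdots L_r$ be a homogeneous contracted ideal, factored as in Theorem \ref{quoted}(1). Then $\gr_I(R)$ is Cohen-Macaulay if and only if $a^{(h)}\in CM_{d_h}$ for every $h$.
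\item[(2)] Let $I$ be an $\mm$-primary monomial ideal with sequence $a=(a_0,\dots,a_d)$. Then $\gr_I(R)$ is Cohen-Macaulay if and only if $a\in CM_d$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{additive} and Proposition \ref{lex}, since the $V(L_h)$ are non-negative.

For (2), let $L$ be the lex-segment ideal with sequence $a+(0,1,\dots,d)$. We have $\lambda(R/I^n)=\sum_j\mu(n,j)$, and the shift adds $j$ to $\mu(n,j)$. So $\lambda(R/L^n)=\lambda(R/I^n)+\binom{nd+1}{2}$, and $V(L)=V(I)$ by \eqref{V}. The shift also preserves $CM_d$, and Proposition \ref{lex} completes the proof.
\end{proof}

\begin{thebibliography}{CDJR}

\bibitem[CL]{CL} C-Y. J. Chan, J.-C. Liu, \emph{A note on reductions of monomial ideals in $k[x,y]_{(x,y)}$}, Contemp. Math. 555, Amer. Math. Soc., 2011.

\bibitem[CDJR]{CDJR} A. Conca, E. De Negri, A. V. Jayanthan, M. E. Rossi, \emph{Graded rings associated with contracted ideals}, J. Algebra 284 (2005), 593--626.

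\bibitem[CDR]{CDR} A. Conca, E. De Negri, M. E. Rossi, \emph{Contracted ideals and the Gr\"obner fan of the rational normal curve}, Algebra Number Theory 1 (2007), 239--268. Statement numbers refer to arXiv:0705.3767.

\bibitem[Q]{Q} V. Crispin Qui\~nonez, \emph{Integral closure and other operations on monomial ideals}, J. Commut. Algebra 2 (2010), 359--386.

\bibitem[E]{E} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[HT]{HT} S. Ho\c{s}ten, R. R. Thomas, \emph{Gomory integer programs}, Math. Program. 96 (2003), 271--292.

\bibitem[HM]{HM} S. Huckaba, T. Marley, \emph{Depth properties of Rees algebras and associated graded rings}, J. Algebra 156 (1993), 259--271.

\bibitem[J]{J} A. V. Jayanthan, \emph{On the depth of graded rings associated to lex-segment ideals in $K[x,y]$}, arXiv:0907.3542.

\bibitem[OT]{OT} E. O'Shea, R. R. Thomas, \emph{Toric initial ideals of $\Delta$-normal configurations: Cohen-Macaulayness and degree bounds}, J. Algebraic Combin. 21 (2005), 247--268.

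\bibitem[S1]{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[S2]{St2} B. Sturmfels, \emph{On the Newton polytope of the resultant}, J. Algebraic Combin. 3 (1994), 207--236.

\bibitem[ZS]{ZS} O. Zariski, P. Samuel, \emph{Commutative algebra}, Vol. II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
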